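\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\noindent{\bf Proof}: }{\hfill$\square$\par\medskip}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\DeclareMathOperator*{\colim}{colim}

\title{Coherent toposes vs condensed groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that coherent toposes embed fully faithfully into condensed groupoids. Homomorphisms of models are thus redundant in Lurie's form of the strong conceptual completeness theorem.
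\end{abstract}

\maketitle

\section*{Introduction}

Ultracategories were invented by Makkai in order to reconstruct a first order theory from its models \cite{Ma1}. The models of a coherent theory and their homomorphisms form a category equipped with ultraproducts, and his strong conceptual completeness theorem recovers the theory from this structure. Lurie extended the theorem to the whole classifying topos $X$ and gave it a geometric form \cite{Lu3}. For a profinite set $K$, let $M(X)(K)$ be the category of geometric morphisms from $K$ to $X$; its objects are the sheaves of models on $K$. We call $M(X)$ the {\it condensed category of points} of $X$. Lurie's theorem identifies $X$ with the category $\Sh_0(M(X))$ of sheaves of sets on $M(X)$. Condensed categories of points have since been studied by Haine \cite{H2} and by Mair and Ye \cite{MY}. Saadia \cite{Sa} and van Gool, Marqu\`es and Tarantino \cite{GMT} have reconstructed every topos with enough points by using a more general notion of convergence. The homomorphisms of models are part of the data in all these reconstructions.

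Makkai proved that the homomorphisms can be discarded when the theory is Boolean: the groupoid of models and its ultraproducts then suffice \cite{Ma2}. This fails for general coherent theories, since the Sierpi\'nski space and the discrete space with two points have the same groupoid of points and the same ultraproducts. There remains the question of whether the homomorphisms can be discarded from Lurie's form of the theorem. We know of no earlier answer to it. Let $G(X)\subseteq M(X)$ be obtained by keeping only the isomorphisms. We call it the {\it condensed groupoid of points} of $X$. Our main result is that evaluation is an equivalence
$$X\simeq \Sh_0(G(X))$$
for every coherent topos $X$, and more generally for every locally coherent topos. It follows that the geometric morphisms from $X$ to any topos $Y$ are the same thing as the maps $G(X)\to G(Y)$. Hence the locally coherent toposes form a full subcategory of the condensed groupoids. The non-invertible transformations between geometric morphisms can also be recovered.

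We take Lurie's theorem as given. The new ingredient is an equivalence
$$\Map(M(X),M(Y))\simeq \Map(G(X),G(Y)),$$
which holds for arbitrary toposes or $\infty$-toposes $X$ and $Y$. It says that a construction on profinite families of models which is functorial for isomorphisms is functorial for homomorphisms in a unique way. The mechanism is visible on the convergent sequence $\Nb=\N\cup\{\infty\}$. A sheaf of sets on $\Nb$ with stalk $E$ at infinity and stalk $F$ at every integer is given by a map from $E$ to the set of germs at infinity of sequences in $F$. A germ is invariant under the shift $n\mapsto n+1$ iff it is constant. Hence the sheaf is invariant under the shift iff it comes from a map $E\to F$, and invariance can be expressed with isomorphisms alone. We also deduce that a coherent morphism between bounded coherent $\infty$-toposes is an equivalence as soon as it induces an equivalence between the groupoids of $\Nb$-valued points.

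\medskip

There are five sections, followed by an addendum, an appendix and an epilogue. In the first section we define the sheaves on a prestack and state Lurie's theorem. In the second we introduce sheaf equivalences and intervals. In the third we show that a quotient of the convergent sequence is an interval, and deduce the same for the Sierpi\'nski space. In section four we recover $M(X)$ from $G(X)$ as a complete Segal space. In section five we prove the two completeness theorems. In the addendum we show that every $\infty$-topos can be built from the point by limits and colimits. The appendix contains two elementary lemmas, and the epilogue discusses other representations of toposes by groupoids.

\tableofcontents

\section{The condensed category of points}

In this section we fix the notation and recall the theorem of Makkai and Lurie.

\medskip

By a {\it category} we mean an $\infty$-category, and by a {\it groupoid} or a {\it space} we mean an $\infty$-groupoid. A {\it topos} is an ordinary Grothendieck topos. We denote the category of small spaces by $\mathbf S$ and the largest subgroupoid of a category $C$ by $J(C)$. A functor is an equivalence iff it induces equivalences on the space of objects $J(-)$ and on the space of arrows $\Map([1],-)$. We write $\Fun^*(Y,X)$ for the category of functors $Y\to X$ which preserve finite limits and small colimits. If $X$ and $Y$ are both toposes, or both $\infty$-toposes, we put $\Geom(X,Y)=\Fun^*(Y,X)$.

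A {\it prestack} is a contravariant functor from small profinite sets to large categories. Limits and colimits of prestacks may be indexed by large categories. We regard a category as a constant prestack and a profinite set as a representable prestack. The category of prestacks is cartesian closed, and it is generated under colimits by the products $[n]\times K$ with $K$ profinite. The functor $J$ is applied to prestacks objectwise. If $P$ is a prestack of groupoids, then $\Map(P,JB)=\Map(P,B)$ for every prestack $B$.

Let $\Sh(K)$ be the category of sheaves of spaces on $K$ and let $\Sh_0(K)$ be the category of sheaves of sets. The inverse image functors make $\Sh$ and $\Sh_0$ into prestacks. We define the category of {\it sheaves on a prestack} $A$ to be the end
$$\Sh(A)=\int_K\Fun(A(K),\Sh(K)).$$
A sheaf $H$ on $A$ thus assigns a sheaf $H(a)$ on $K$ to each $a\in A(K)$, functorially in $a$ and compatibly with inverse images. The {\it stalks} of $H$ are the spaces $H(a)$ for $a\in A(1)$. The notation is consistent when $A$ is representable, by the Yoneda lemma. We have $\Map(C,\Sh(A))=\Map(C\times A,\Sh)$ for every category $C$. Hence the functor $\Sh(-)$ takes colimits to limits, and
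$$\Sh(C\times A)=\Fun(C,\Sh(A)).$$
The category $\Sh_0(A)$ is defined similarly.

If $Y$ is an $\infty$-topos, we define a prestack $M(Y)$ by putting
$$M(Y)(K)=\Fun^*(Y,\Sh(K)).$$
If $Y$ is a topos, we use $\Sh_0(K)$ instead. In both cases we put $G(Y)=JM(Y)$. These prestacks satisfy descent for surjections of profinite sets, see \cite{H1}. They are therefore condensed objects, with the size conventions of \cite{BH}. A map of condensed objects is just a map of the underlying prestacks.

\begin{proposition}\label{basic}
Let $A$ be a prestack.
\begin{itemize}
\item[(i)] The categories $\Sh(A)$ and $\Sh_0(A)$ admit finite limits and small colimits, computed objectwise. The second is the full subcategory of $0$-truncated objects of the first.
\item[(ii)] A map in $\Sh(A)$ is invertible iff it is invertible on every stalk.
\item[(iii)] If $Y$ is an $\infty$-topos, then $\Map(A,M(Y))=J\Fun^*(Y,\Sh(A))$, naturally in $A$ and $Y$. The same holds for a topos $Y$, with $\Sh_0(A)$ in place of $\Sh(A)$.
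\end{itemize}
\end{proposition}

\begin{pf}
Each end is the limit of a diagram of functors which preserve finite limits and small colimits. This proves (i), since being $0$-truncated is a finite limit condition. The stalks of a sheaf $H(a)$ on $K$ are stalks of $H$. Hence (ii) follows from Lemma \ref{stone}. Let us prove (iii). By (i), both sides are the space of maps $Y\times A\to\Sh$ such that the functor $Y\to\Sh(K)$ obtained from any $a\in A(K)$ preserves finite limits and small colimits. The argument for a topos is the same.
\end{pf}

Every object $E$ of a topos $X$ defines a sheaf $\ev(E)$ on $M(X)$, whose value at $p^*:X\to\Sh_0(K)$ is $p^*(E)$.

\begin{theorem}[Lurie, see \cite{Lu3}]\label{lurie}
If $X$ is a coherent topos, then the functor $\ev:X\to\Sh_0(M(X))$ is an equivalence.
\end{theorem}

This is Theorem 2.2.2 of \cite{Lu3}, written in the language of stacks developed in \S3.4 and \S4 of that paper. Lurie defines the stacks $M(X)$ and $\Sh_0$ on all compact Hausdorff spaces, with the topology of finite jointly surjective families. Restricting them to profinite sets does not change the category of maps between them, since every compact Hausdorff space is a quotient of a profinite set.

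\section{Sheaf equivalences and intervals}

In this section we introduce the maps of prestacks which cannot be distinguished from equivalences by sheaves. We then give a criterion for a prestack to have the same sheaves as the category $[1]$.

\begin{definition}
We shall say that a map of prestacks $f:A\to B$ is a {\it sheaf equivalence} if the functor
$$(f\times T)^*:\Sh(B\times T)\to\Sh(A\times T)$$
is an equivalence for every prestack $T$.
\end{definition}

The class of sheaf equivalences is closed under composition and retracts. It is also closed under finite products, since $f\times g=(f\times 1)(1\times g)$.

Let $\Omega(K)$ be the poset of open subsets of $K$, which is also the poset of subterminal objects of $\Sh(K)$. A map $u:A\to\Omega$ is the same thing as a subterminal object of $\Sh(A)$. We write $u$ for this object and for all its inverse images. If $T$ is a prestack, let $c:\Sh(T)\to\Sh(A\times T)$ be the inverse image along the projection. We define a functor
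$$\theta_A:\Fun([1],\Sh(T))\to\Sh(A\times T)$$
by putting
$$\theta_A(E\to F)=cE\sqcup_{cE\times u}(cF\times u).$$
It preserves small colimits, and we have
$$\theta_A(E=E)=cE\quad{\rm and}\quad\theta_A(\emptyset\to E)=cE\times u.$$
It is natural in $T$ and in the prestack $A$ over $\Omega$, since inverse images preserve products and pushouts.

\begin{definition}
We shall say that a prestack $A$ over $\Omega$ is an {\it interval} if the functor $\theta_A$ is an equivalence for every prestack $T$.
\end{definition}

The naturality of $\theta$ shows that a map between intervals over $\Omega$ is a sheaf equivalence.

Suppose that $a_0,a_1\in A(1)$ satisfy $u(a_0)=\emptyset$ and $u(a_1)=1$. Let $e_i:\Sh(A\times T)\to\Sh(T)$ be the restriction to $a_i$. There are natural isomorphisms
$$e_0\theta_A(E\to F)=E\quad{\rm and}\quad e_1\theta_A(E\to F)=F.$$

\begin{lemma}\label{criterion}
With this notation, suppose that every object of $A(1)$ is isomorphic to $a_0$ or to $a_1$. Suppose also that the maps
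\begin{itemize}
\item[(i)] $e_0:\Map(cE,H)\to\Map(E,e_0H)$,
\item[(ii)] $e_1:\Map(cE\times u,H)\to\Map(E,e_1H)$
\end{itemize}
are equivalences for every profinite set $K$, every $E\in\Sh(K)$ and every $H\in\Sh(A\times K)$. Then $A$ is an interval.
\end{lemma}

\begin{pf}
The source and the target of $\theta_A$ take colimits in $T$ to limits. Replacing $T$ by $[n]\times T$ has the effect of applying $\Fun([n],-)$ to $\theta_A$. Hence we may suppose that $T$ is a profinite set $K$.

Let us show that the map
$$\Map(f,g)\to\Map(\theta_Af,\theta_Ag)$$
is an equivalence for all arrows $f:E\to F$ and $g:E'\to F'$ of $\Sh(K)$. The object $f$ is the pushout of the diagram
$$(E=E)\leftarrow(\emptyset\to E)\to(\emptyset\to F),$$
and $\theta_A$ preserves pushouts. We may thus suppose that $f$ has the form $E=E$ or $\emptyset\to E$. In the first case, the composite of our map with the equivalence (i) is the projection $\Map(f,g)\to\Map(E,E')$, which is an equivalence. In the second case, its composite with (ii) is the projection $\Map(f,g)\to\Map(E,F')$, which is again an equivalence. This proves that $\theta_A$ is fully faithful.

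Let us show that it is essentially surjective. If $H\in\Sh(A\times K)$, put $E=e_0H$ and $F=e_1H$. By (i) and (ii), there are maps $\alpha:cE\to H$ and $\beta:cF\times u\to H$ with $e_0\alpha=1_E$ and $e_1\beta=1_F$. Let $f=e_1\alpha:E\to F$. The two composites
$$cE\times u\to cE\xrightarrow{\ \alpha\ }H\quad{\rm and}\quad cE\times u\xrightarrow{cf\times u}cF\times u\xrightarrow{\ \beta\ }H$$
are both taken to $f$ by $e_1$. They are therefore homotopic by (ii), and we obtain a map $\theta_A(f)\to H$. Its image by $e_0$ is $e_0\alpha$ and its image by $e_1$ is $e_1\beta$. It is thus invertible on every stalk, by the hypothesis on $A(1)$. Hence it is invertible by \ref{basic}.
\end{pf}

For example, the constant prestack $[1]$ is an interval, for the map $[1]\to\Omega$ given by the inclusions $\emptyset\subseteq K$.

\section{The convergent sequence and the Sierpi\'nski space}

The prestack of sets $J\Omega$ is represented by the Sierpi\'nski space. It has no non-invertible arrows. The goal of the section is to show that it is nevertheless an interval. We begin with a smaller prestack of groupoids, for which this can be checked by a direct computation.

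\medskip

Let $\Nb=\N\cup\{\infty\}$ be the one point compactification of $\N$. Let $t:\Nb\to\Nb$ be the shift, defined by $t(n)=n+1$ and $t(\infty)=\infty$. Let $\Nb_t$ be the coequaliser of the identity and $t$ in the category of prestacks. The coequaliser of two copies of the identity of a point is the circle $S^1$. Hence the fixed point $\infty$ defines a map $S^1\to\Nb_t$. We put
$$D=\Nb_t\sqcup_{S^1}1$$
and we denote the canonical map $\Nb\to D$ by $q$. The prestack $J\Omega$ takes its values in sets, so a map $D\to J\Omega$ is an open subset $U\subseteq\Nb$ such that $t^{-1}(U)=U$. The subset $U=\N$ thus defines a map $u:D\to J\Omega$. We put $a_0=q(\infty)$ and $a_1=q(0)$.

If $\tau$ is an endomorphism of a space $Z$, we denote the (homotopy) equaliser of the identity and $\tau$ by $Z^\tau$.

\begin{proposition}\label{D}
The prestack $D$ is an interval.
\end{proposition}

\begin{pf}
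We shall use Lemma \ref{criterion}. Colimits of prestacks are computed objectwise, so every point of $D(1)$ is connected to $a_0$ or to $a_1$. In conditions (i) and (ii), both sides take colimits in $E$ to limits. By \ref{stone}, we may therefore suppose that $E$ is a clopen subset $V\subseteq K$.

A mapping space in a limit of categories is the limit of the mapping spaces. Hence for $H',H\in\Sh(D\times K)$ we have
$$\Map(H',H)=Z^\tau\times_{W^\tau}W,$$
where $Z=\Map(q^*H',q^*H)$ and $W=\Map(e_0H',e_0H)$. The endomorphism $\tau$ of $Z$ is the inverse image along $t$, combined with the isomorphism $qt\simeq q$. The endomorphism $\tau$ of $W$ is the identity, and the equivariant map $Z\to W$ is the restriction to $\infty$.

Let us verify (i). If $H'=cV$, then $Z$ and $W$ are the spaces of sections
$$Z=\Gamma(\Nb\times V,q^*H)\quad{\rm and}\quad W=\Gamma(V,e_0H).$$
The sequence $Z\to Z\to\cdots$ of iterates of $\tau$ is obtained by taking the sections of $H$ over the product of $V$ with the tower
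$$\Nb\xleftarrow{\ t\ }\Nb\xleftarrow{\ t\ }\Nb\leftarrow\cdots$$
of profinite sets over $D$. The sequence $W\to W\to\cdots$ is obtained in the same way from the points at infinity. The maps $t^k$ identify this tower, over $D$, with the tower of neighbourhoods $\Nb_{\geq k}$ of $\infty$. It then follows from \ref{stone}(iii) that the map $Z\to W$ induces an equivalence between the colimits of the two sequences. Thus $Z^\tau\to W^\tau$ is an equivalence by Lemma \ref{fixed}. Hence so is its base change $\Map(cV,H)\to W$, which is the map (i).

Let us verify (ii). If $H'=cV\times u$, then $e_0H'=\emptyset$ and $W$ is contractible. Thus $\Map(H',H)=Z^\tau$. The object $q^*H'$ is the open subset $\N\times V$. Hence
$$Z=\prod_{n\in\N}Z_n,\quad{\rm where}\quad Z_n=\Gamma(\{n\}\times V,q^*H).$$
The isomorphism $qt\simeq q$ gives equivalences $\phi_n:Z_{n+1}\to Z_n$, and we have $\tau(z)_n=\phi_n(z_{n+1})$. The equaliser $Z^\tau$ is therefore the limit of the tower of equivalences $Z_0\leftarrow Z_1\leftarrow\cdots$. Its projection to $Z_0=\Gamma(V,e_1H)$ is an equivalence, and this projection is the map (ii).
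\end{pf}

We can now use $D$ to define directed homotopies. Let $h:D\times T\to T'$ be a map of prestacks and put $h_i=h(a_i,-)$. The composite
$$\Sh(T')\xrightarrow{\ h^*\ }\Sh(D\times T)\xrightarrow{\ \theta_D^{-1}\ }\Fun([1],\Sh(T))$$
is a natural transformation $h_0^*\to h_1^*$. The construction is compatible with precomposition by a map into $T$, by the naturality of $\theta_D$, and with postcomposition by a map out of $T'$. The transformation is invertible if $h$ factors through the projection $D\times T\to T$, since $\theta_D(E=E)=cE$.

\begin{theorem}\label{sierpinski}
The prestacks $\Omega$ and $J\Omega$ are intervals. Hence the two maps
$$[1]\to\Omega\leftarrow J\Omega$$
are sheaf equivalences.
\end{theorem}

\begin{pf}
Let $A$ be $\Omega$ or $J\Omega$. The category $A(1)$ has two objects, $a_0=\emptyset$ and $a_1=1$. We shall verify conditions (i) and (ii) of \ref{criterion}. Consider the maps $h,h':D\times A\times K\to A\times K$ defined by
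$$h(d,U,x)=(u(d)\cap U,x)\quad{\rm and}\quad h'(d,U,x)=(u(d)\cup U,x).$$
They define natural transformations
$$\epsilon:ce_0\to id\quad{\rm and}\quad\eta:id\to ce_1$$
of endofunctors of $\Sh(A\times K)$. The maps $\epsilon_{cE}$ and $\eta_{cE}$ are invertible, since $h$ and $h'$ become independent of $d$ after projection to $K$. The map $e_0(\epsilon_H)$ is invertible, since $h(d,a_0,x)$ is independent of $d$. Similarly, $e_1(\eta_H)$ is invertible, since $h'(d,a_1,x)$ is independent of $d$.

Let us verify (i). Define $\psi:\Map(E,e_0H)\to\Map(cE,H)$ by putting $\psi(g)=\epsilon_H\circ c(g)$. The composite $e_0\psi$ is postcomposition with $e_0(\epsilon_H)$. The composite $\psi e_0$ is precomposition with $\epsilon_{cE}$, by the naturality of $\epsilon$. Both composites are equivalences, and this proves (i).

The dual argument, with $\eta$, shows that the map
$$e_1:\Map(H',cF)\to\Map(e_1H',F)\eqno{(*)}$$
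is an equivalence for all $H'\in\Sh(A\times K)$ and $F\in\Sh(K)$. Let us verify (ii). The map $\eta_H\times u:H\times u\to ce_1H\times u$ is invertible by \ref{basic}, since both sides are empty over $a_0$ and $e_1(\eta_H)$ is invertible. The space $\Map(cE\times u,u)$ is contractible, since $u$ is subterminal. It follows that $\eta_H$ induces an equivalence
$$\Map(cE\times u,H)\to\Map(cE\times u,ce_1H).$$
Its composite with $(*)$ is the map (ii) followed by postcomposition with the isomorphism $e_1(\eta_H)$. This proves (ii).
\end{pf}

If $Q$ is a finite poset, we give it the topology whose open sets are the upward closed subsets. Let $\Omega_Q(K)$ be the set of continuous maps $K\to Q$, with the pointwise order. The prestack $\Omega_Q$ is functorial in $Q$, and the constant maps define a natural map $Q\to\Omega_Q$. We put $\Omega_n=\Omega_{[n]}$, so that $\Omega_0=1$ and $\Omega_1=\Omega$.

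\begin{corollary}\label{simplices}
The maps of cosimplicial prestacks
$$[n]\to\Omega_n\leftarrow J\Omega_n$$
are sheaf equivalences for every $n\geq0$.
\end{corollary}

\begin{pf}
The diagram $Q\to\Omega_Q\leftarrow J\Omega_Q$ is a functor of $Q$ which preserves finite products. The poset $[n]$ is a retract of $[1]^n$. The result follows from \ref{sierpinski}, since sheaf equivalences are closed under finite products and retracts.
\end{pf}

\section{The groupoid of points determines the category of points}

In this section we show that the functor $J$ is fully faithful on a class of prestacks containing all the $M(X)$. The idea is to recover a prestack $B$ from $JB$ by a singular complex construction, with $J\Omega_n$ in the role of the $n$-simplex.

\begin{definition}
We shall say that a prestack $B$ is {\it local} if the functor $\Map(-,B)$ takes every sheaf equivalence to an equivalence.
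\end{definition}

\begin{lemma}\label{local}
The prestack $M(Y)$ is local for every topos or $\infty$-topos $Y$. The exponential $\Sh^T$ is local for every prestack $T$.
\end{lemma}

\begin{pf}
A sheaf equivalence induces an equivalence on $\Sh(-)$, hence also on the subcategories of $0$-truncated objects. The first statement then follows from \ref{basic}. The second follows from the formula $\Map(A,\Sh^T)=J\Sh(A\times T)$.
\end{pf}

The functor which takes a category $C$ to the simplicial space $[n]\mapsto\Map([n],C)$ is fully faithful, and its image consists of the complete Segal spaces of Rezk \cite{Re}. This is a theorem of Joyal and Tierney \cite[4.10 and 4.11]{JT2}. By applying it objectwise, we obtain a fully faithful functor $R$ from prestacks to simplicial prestacks of groupoids, with
$$R(B)_n(K)=\Map([n]\times K,B).$$
If $P$ is a prestack of groupoids, we define a simplicial prestack of groupoids $\Sing(P)$ by putting
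$$\Sing(P)_n(K)=\Map(J\Omega_n\times K,P).$$
Notice that $\Sing(P)_0=P$.

\begin{proposition}\label{sing}
The functors $R$ and $\Sing\circ J$ are isomorphic on the full subcategory of local prestacks.
\end{proposition}

\begin{pf}
The restriction maps
$$\Map([n]\times K,B)\leftarrow\Map(\Omega_n\times K,B)\to\Map(J\Omega_n\times K,B)$$
are natural in $[n]$, $K$ and $B$. They are equivalences when $B$ is local, by \ref{simplices}. The first space is $R(B)_n(K)$. The last is $\Sing(JB)_n(K)$, since $J\Omega_n\times K$ is a prestack of groupoids.
\end{pf}

\begin{theorem}\label{core}
If $B$ and $B'$ are local prestacks, then the map
$$J:\Map(B,B')\to\Map(JB,JB')$$
is an equivalence. In particular, we have
$$\Map(M(X),M(Y))\simeq\Map(G(X),G(Y))$$
for all toposes or $\infty$-toposes $X$ and $Y$.
\end{theorem}

\begin{pf}
Consider the three maps
$$\Map(B,B')\xrightarrow{\ \alpha\ }\Map(JB,JB')\xrightarrow{\ \beta\ }\Map(\Sing JB,\Sing JB')\xrightarrow{\ \gamma\ }\Map(JB,JB')$$
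induced by $J$, by $\Sing$ and by evaluation in degree $0$. The composite $\beta\alpha$ is an equivalence by \ref{sing}, since $R$ is fully faithful. The composite $\gamma\beta$ is the identity. Thus $\beta$ has both a right inverse and a left inverse. It is therefore an equivalence, and so is $\alpha$.
\end{pf}

\begin{corollary}\label{inclusion}
The inclusion $G(X)\subseteq M(X)$ is a sheaf equivalence for every topos or $\infty$-topos $X$.
\end{corollary}

\begin{pf}
Let $T$ be a prestack. By \ref{local}, we can apply the theorem to $B=M(X)$ and $B'=\Sh^T$. It shows that the functor
$$\Sh(M(X)\times T)\to\Sh(G(X)\times T)$$
induces an equivalence on the spaces of objects. If we replace $T$ by $[1]\times T$, we see that it also induces an equivalence on the spaces of arrows.
\end{pf}

The locality hypothesis cannot be dropped from \ref{core}. Let $B(K)$ be the poset of clopen subsets of $K$. Then $B$ is a condensed category, and taking complements is an automorphism of $JB$ which does not extend to $B$.

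\section{Two completeness theorems}

In this section we prove that the strong conceptual completeness theorem of Makkai and Lurie, and the conceptual completeness theorem of Makkai and Reyes, can both be stated with groupoids of points.

\medskip

A topos $X$ is {\it locally coherent} if its terminal object is covered by objects $U$ for which the topos $X/U$ is coherent. These objects then generate $X$, since the slice of a coherent topos over a coherent object is coherent. The \'etale topos of any scheme is an example.

\begin{theorem}\label{main}
If $X$ is a locally coherent topos, then the functor
$$\ev:X\to\Sh_0(G(X))$$
is an equivalence.
\end{theorem}

\begin{pf}
The restriction functor $\Sh_0(M(X))\to\Sh_0(G(X))$ is an equivalence by \ref{inclusion} and \ref{basic}. If $X$ is coherent, the result then follows from \ref{lurie}.

In the general case, consider the functors
$$\ev:X/U\to\Sh_0(G(X/U)),$$
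which are natural in $U\in X$. They are equivalences for $U$ in a generating family, by the first part. A map between stacks of ordinary categories on a topos is an equivalence if it is one on a generating family. The source is a stack in $U$. Hence it suffices to show that the target is a stack.

Let $(U_i\to U)$ be an epimorphic family and put $P=G(X/U)$. An object of $P(K)$ is a pair $(p^*,s)$, where $p^*\in G(X)(K)$ and $s$ is a global section of $p^*(U)$. This description shows that the functor $U\mapsto G(X/U)$ preserves pullbacks. Hence the \v Cech nerve of the map $\bigsqcup_iG(X/U_i)\to P$ has the terms
$$\bigsqcup_{i_0,\ldots,i_n}G(X/U_{i_0}\times_U\cdots\times_UU_{i_n}).$$
Its colimit is the full sub-prestack $P'\subseteq P$ of the pairs $(p^*,s)$ for which $s$ lifts to some $p^*(U_i)$. We must show that $\Sh_0(P)\to\Sh_0(P')$ is an equivalence. Since $P$ is a colimit of representables, it suffices to show that $\Sh_0(K)\to\Sh_0(K\times_PP')$ is an equivalence for every $(p^*,s):K\to P$. But the sheaves $p^*(U_i)$ cover $p^*(U)$, so $s$ lifts locally. The sieve $K\times_PP'$ thus contains a finite partition of $K$ into clopen subsets. This proves the result, since $\Sh_0$ is a stack for the topology generated by these partitions.
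\end{pf}

\begin{corollary}\label{embedding}
If $X$ is a locally coherent topos and $Y$ is any topos, then the map
$$J\Geom(X,Y)\to\Map(G(X),G(Y))$$
is an equivalence. More generally, there is an equivalence of simplicial spaces
$$\Map([n],\Geom(X,Y))\simeq\Map(J\Omega_n\times G(X),G(Y)).$$
\end{corollary}

\begin{pf}
We have $\Sh_0([n]\times G(X))=\Fun([n],X)$ by \ref{main}. Hence
$$\Map([n],\Geom(X,Y))=\Map([n]\times G(X),M(Y))$$
by \ref{basic}. We can replace $[n]$ by $J\Omega_n$ on the right hand side, by \ref{simplices} and \ref{local}. We can then replace $M(Y)$ by $G(Y)$, since the source is a prestack of groupoids. For $n=0$, the resulting equivalence is the map induced by the functor $G$.
\end{pf}

Thus $G$ embeds the locally coherent toposes fully faithfully into condensed groupoids. Equivalently to the first statement of \ref{embedding}, a locally coherent topos is the colimit of all the profinite sets which map to it, and no lax colimit is needed.

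Theorem \ref{main} is also a definability theorem. Suppose that we associate a sheaf of sets on $K$ to every sheaf of models of a coherent theory on a profinite set $K$. Suppose that the construction is functorial for isomorphisms and coherently compatible with inverse images. Then it is defined by an object of the classifying topos. In other words, it is the quotient of a sum of definable sets by an equivalence relation which is a union of definable sets, where definable means definable by a positive existential formula.

Some hypothesis on $X$ is needed in \ref{main}, and having enough points is not sufficient. Let $L$ be an uncountable space with a single non-isolated point, whose neighbourhoods are the subsets containing it and having a countable complement. Then $L$ is Hausdorff and its compact subsets are finite. Hence the map to $L$ from its underlying discrete set induces an isomorphism of condensed groupoids of points, but not an equivalence of toposes.

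\medskip

The second completeness theorem uses a single profinite set.

\begin{lemma}\label{points}
Let $f:X\to Y$ be a geometric morphism between toposes or between $\infty$-toposes. If the map $G(X)(\Nb)\to G(Y)(\Nb)$ is an equivalence, then $f$ induces an equivalence between the categories of points of $X$ and $Y$.
\end{lemma}

\begin{pf}
The category of points of $X$ is $M(X)(1)$. Its space of objects is $G(X)(1)$. The map $G(X)(1)\to G(Y)(1)$ is an equivalence, since $1$ is a retract of $\Nb$. The maps $[1]\to\Omega\leftarrow D$ are sheaf equivalences by \ref{D} and \ref{sierpinski}. Hence the space of arrows of $M(X)(1)$ is $\Map(D,G(X))$ by \ref{local}, naturally in $X$. The map $\Map(D,G(X))\to\Map(D,G(Y))$ is an equivalence, since $D$ is built from $\Nb$ and $1$ by colimits.
\end{pf}

\begin{theorem}\label{weak}
Let $f:X\to Y$ be a coherent geometric morphism between coherent toposes, or between bounded coherent $\infty$-toposes. Then $f$ is an equivalence iff the map of groupoids $G(X)(\Nb)\to G(Y)(\Nb)$ is an equivalence.
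\end{theorem}

\begin{pf}
Such a morphism is an equivalence iff it induces an equivalence between the categories of points. This is the theorem of Makkai and Reyes \cite[Chapter 7]{MR} for toposes, and of Lurie \cite[Theorem A.9.0.6]{Lu2} for $\infty$-toposes; see also \cite[5.11.2]{BGH}. The result follows from \ref{points}.
\end{pf}

We cannot replace $\Nb$ by a point in this theorem, as is shown by the continuous bijection from a discrete space with two points to the Sierpi\'nski space.

\section{Addendum}

The category of $\infty$-toposes, geometric morphisms and invertible transformations admits small limits and colimits \cite[\S6.3]{Lu1}. A colimit is computed as the limit of the underlying categories along the inverse image functors. Proposition \ref{D} therefore expresses the Sierpi\'nski $\infty$-topos $\Fun([1],\mathbf S)=\Sh(D)$ as a finite colimit of profinite sets. This has the following consequence.

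\begin{theorem}
The $\infty$-toposes are generated by the point under small limits and colimits.
\end{theorem}

\begin{pf}
Let $\mathcal C$ be a class of $\infty$-toposes closed under small limits and colimits. It contains the point $\mathbf S$, hence the finite sets. It contains $\Sh(\Nb)$, since $\Nb$ is a limit of finite sets as a locale and the inclusion of locales into $\infty$-toposes preserves limits \cite[\S6.4.5]{Lu1}. It thus contains $\Fun([1],\mathbf S)$. The functor $C\mapsto\Fun(C,\mathbf S)$ takes colimits of small categories to colimits of $\infty$-toposes, and the small categories are generated under colimits by $[0]$ and $[1]$. Hence $\mathcal C$ contains every presheaf $\infty$-topos.

Let $A_n$ be the category of presheaves on the free completion of $[n]$ under finite limits. We have $\Geom(Z,A_n)=\Fun([n],Z)$ for every $\infty$-topos $Z$, by \cite[6.1.5.2]{Lu1}. Any $\infty$-topos $X$ is a left exact localisation of a presheaf $\infty$-topos $P$, obtained by inverting a small set of arrows $W$. These arrows define a geometric morphism $P\to\prod_WA_1$, and the identity arrows define a geometric morphism $\prod_WA_0\to\prod_WA_1$. The pullback classifies the geometric morphisms to $P$ whose inverse image functor inverts $W$. It is therefore $X$, and this shows that $X\in\mathcal C$.
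\end{pf}

\section{Appendix}

We collect here the two standard facts used in the computations.

\begin{lemma}\label{stone}
Let $K$ be a profinite set.
\begin{itemize}
\item[(i)] The category $\Sh(K)$ is equivalent to the category of presheaves on the clopen subsets of $K$ which take finite disjoint unions to products. It is generated under colimits by the clopen subsets.
\item[(ii)] A map in $\Sh(K)$ is invertible iff it is invertible on every stalk.
\item[(iii)] Let $H\in\Sh(\Nb\times K)$ and let $H_\infty$ be its restriction to $\{\infty\}\times K$. Then the map
$$\colim_k\Gamma(\Nb_{\geq k}\times V,H)\to\Gamma(V,H_\infty)$$
is an equivalence for every clopen subset $V\subseteq K$.
\end{itemize}
\end{lemma}

\begin{pf}
The clopen subsets form a basis of compact open sets closed under intersection, and every open cover of a clopen subset is refined by a finite clopen partition. This gives (i), see \cite[1.1.4.4]{Lu2}. Homotopy groups commute with finite products and filtered colimits. Hence if $F$ is a sheaf, then $V\mapsto\pi_0F(V)$ is a sheaf of sets with stalks $\pi_0(F_x)$. The same is true of the groups $\pi_n(F(-),s)$ based at a local section $s$. This reduces (ii) to the case of sheaves of sets. In (iii), the source is a sheaf in $V$ by (i). The map is invertible on stalks, since the sets $\Nb_{\geq k}\times V$ with $x\in V$ form a basis of neighbourhoods of $(\infty,x)$. We conclude by (ii).
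\end{pf}

If $\tau$ is an endomorphism of a space $Z$, let $Z[\tau^{-1}]$ be the colimit of the sequence $Z\to Z\to\cdots$ of its iterates.

\begin{lemma}\label{fixed}
Let $Z\to W$ be an equivariant map between spaces equipped with an endomorphism $\tau$. If the map $Z[\tau^{-1}]\to W[\tau^{-1}]$ is an equivalence, then so is the map $Z^\tau\to W^\tau$.
\end{lemma}

\begin{pf}
We work in the category of spaces with an action of the monoid $\N$, in which $Z^\tau=\Map(1,Z)$. The map $\tau$ is a natural endomorphism of the identity functor, since the monoid is commutative. By naturality, it induces the identity on $\Map(1,Z)$. The functor $Z\mapsto Z^\tau$ preserves sequential colimits, since it is an equaliser. It follows that the natural map $Z^\tau\to Z[\tau^{-1}]^\tau$ is an equivalence, and similarly for $W$.
\end{pf}

\section{Epilogue}

Toposes have long been represented by groupoids. Joyal and Tierney showed that every topos is the topos of equivariant sheaves on a localic groupoid \cite{JT1}, and Butz and Moerdijk obtained a topological groupoid when there are enough points \cite{BM}. Awodey and Forssell derived a duality for decidable coherent theories from groupoids of this kind \cite{AF}. See Wrigley \cite{W} for a recent account. These groupoids depend on a choice of enumerations for the models, and their spaces of objects are in general neither compact nor Hausdorff. The groupoid $G(X)$ involves no choices, and its only test spaces are the profinite sets.

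Some of the ideas used here have precedents. It is classical that a transformation between geometric morphisms is a homotopy parametrised by the Sierpi\'nski topos \cite{Jo}. The description of arrows as maps out of an interval is the basis of the directed type theory of Riehl and Shulman \cite{RS}. The shift of the convergent sequence appears in the definition of light solid abelian groups by Clausen and Scholze \cite{CS}.

We have proved the reconstruction theorem \ref{main} only for ordinary toposes. For an $\infty$-topos $X$, Corollary \ref{inclusion} shows that $G(X)$ and $M(X)$ have the same sheaves of spaces, but we have not computed these sheaves. We also leave open the problem of characterising intrinsically the condensed groupoids which arise from coherent toposes.

\end{document}
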